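\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\gdep}{gdep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cov}[thm]{Convention}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The length of factorizations of flops]{On the length of factorizations of three-dimensional terminal flops}
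\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factorize three-dimensional terminal flops into divisorial contractions to points, blow-ups of smooth curves and their inverses. The number of steps is linear in the Milnor number of the index one cover of the base, with a constant that depends only on the singularities along the flopping curves. For smooth flops and smooth centers this order of growth is optimal, and it cannot be achieved if all blow-ups precede all blow-downs.
\end{abstract}
\maketitle

\section{Introduction}
Birational minimal models differ by a sequence of flops \cite{k,ka3}, so one would like to express a flop through simpler maps. In dimension three, J. A. Chen and Hacon \cite{ch} reduced the steps of the minimal model program to divisorial contractions to points, blow-ups of curves and flops. H.-K. Chen \cite[Theorem 1.1]{hk1} then removed the flops from this list: a terminal $\Q$-factorial flop is a composition of divisorial contractions to points, blow-ups of smooth curves and their inverses.

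The model for such a statement is Reid's pagoda \cite[Part II]{re}. A pagoda flop of width $n$ deforms to $n$ disjoint Atiyah flops, and it consists of $n$ blow-ups and $n$ blow-downs. Pinkham \cite{p} worked out a further example, and \cite{hk1} contains explicit diagrams for smooth flops with one flopping curve. For a general flop, the proof in \cite{hk1} is a recursion which does not control how many new flops are created.

Factorizations can also be obtained from general theorems. One resolves both sides by divisorial contractions to points \cite{c} and applies weak factorization \cite{akmw}. One can instead apply strong factorization, which was recently proved for threefolds in \cite{oda} using toroidalization \cite{cu}. We know of no bound for the number of steps coming from these results; compare \cite[\S 6-1]{mat}.

In this paper we show that, up to a constant, every flop has a factorization as short as that of a pagoda. Let $X\dra X'$ be a flop over $W$. Near each point of $W$ under a flopping curve, pull the flop back to the index one cover. It then deforms to disjoint Atiyah flops. We write $N$ for their total number (see Section \ref{scount}). For a smooth flop, $N$ is the sum of the Gopakumar--Vafa invariants. One always has $N\leq\mu$, where $\mu$ is the sum of the Milnor numbers of these index one covers.

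\begin{thm}\label{mthm}
Let $X\dra X'$ be a three-dimensional terminal $\Q$-factorial flop. Then it is a composition of at most $C\cdot N$ maps, each of which is a divisorial contraction to a point, the blow-up of a smooth curve contained in the smooth locus, or the inverse of such a map. All intermediate threefolds are projective, terminal and $\Q$-factorial. The constant $C$ depends only on the singularities of $X$ on the flopping curves.
\end{thm}

In particular, $C$ does not depend on the number of flopping curves or on the Dynkin type of $W$.

\begin{cor}\label{mcor}
Let $X\dra X'$ be a birational map between projective terminal $\Q$-factorial threefolds with nef canonical divisors. Let $H$ be an ample Cartier divisor on $X$ and $H'$ its proper transform. Then $X\dra X'$ is a composition of at most $C(H^3-H'^3)$ maps as above, where $C$ depends only on the singularities of $X$.
\end{cor}

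We deduce Theorem \ref{mthm} from the smooth case, where we prove more.

\begin{thm}\label{sthm}
There is an absolute constant $C_0$ such that, if $X$ is smooth along the flopping curves, then $X\dra X'$ is a composition of at most $C_0N$ blow-ups and blow-downs of points and smooth curves in the smooth locus. All intermediate threefolds are projective.
\end{thm}

The proof goes as follows. On both sides of the flop we extract all divisors which are crepant for a system of general elephants. The two resulting threefolds are connected by Gorenstein flops. We measure these flops by the change of the cubic form. Those which are trivial on the new exceptional divisors are, taken together, strictly smaller than the original flop. The cost of the others is proportional to the amount saved. To prove these estimates we flop one curve at a time. This destroys projectivity, but a hyperplane arrangement lets us transfer the estimates to a projective path. The use of general elephants and the induction on the Gorenstein depth come from \cite{ch,hk1}.

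Next we show that the linear bound in Theorem \ref{sthm} is the right one. In view of Reid's pagoda and of \cite{oda}, one would hope for a \emph{strong} factorization of linear length. This is false.

\begin{thm}\label{lthm}$ $
\begin{enumerate}[(1)]
\item There is an absolute constant $c_0>0$ with the following property. Let $X\dra X'$ be a flop of smooth threefolds with one flopping curve. Then every factorization into blow-ups and blow-downs of smooth centers, which is an isomorphism away from that curve, has at least $c_0N$ steps. For Atiyah and pagoda flops it has at least $2N$ steps, so Reid's factorization is a shortest one.
\item For every $n\geq1$ there is a flop $X\dra X'$ of smooth projective threefolds, with two flopping curves and $N=3n$, such that every terminal threefold dominating $X$ and $X'$ has at least $n^2+2n$ exceptional divisors over each of them. Hence a factorization as in Theorem \ref{mthm} in which all extractions precede all contractions has more than $\frac29N^2$ steps.
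\end{enumerate}
\end{thm}

We do not compute $C_0$, and we do not know whether $C$ can be taken independent of the singularities. The lower bound in (1) is proved only for factorizations with smooth centers.

Section \ref{spre} collects known results and sets up the counting of flopping curves. Section \ref{sff} constructs the first factorization and proves the estimates. Theorem \ref{sthm} is proved in Section \ref{ssm}, Theorem \ref{mthm} and Corollary \ref{mcor} in Section \ref{ssing}, and Theorem \ref{lthm} in Section \ref{slow}.

\section{Preliminaries}\label{spre}
\subsection{Conventions}
We work over $\Cc$. A \emph{flop} $X\dra X'$ over $W$ is a non-trivial diagram $X\to W\leftarrow X'$ of small birational morphisms of projective threefolds. Here $X$ and $X'$ are terminal and $\Q$-factorial, $K_W$ is $\Q$-Cartier, and both relative Picard numbers are one. The images of the flopping curves are the \emph{flop points}, and $\rho$ denotes the number of flopping curves. The flop is \emph{smooth} (resp. \emph{Gorenstein}) if $X$ is so along the flopping curves.

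A \emph{factorization} is a chain of maps as in Theorem \ref{mthm} which are defined over $W$ and are isomorphisms away from the flop points. It is \emph{smooth} if it is as in Theorem \ref{sthm}. Its \emph{length} is the number of maps.

We identify divisors on varieties which are isomorphic in codimension one. If $Y$ and $Y'$ are isomorphic outside complete curves, then the difference of triple products $(D_1D_2D_3)_Y-(D_1D_2D_3)_{Y'}$ can be computed on a common resolution, even when $Y$ is not complete. For a flop $Y\dra Y'$ we put $\nu(D)=(D^3)_Y-(D^3)_{Y'}$. The \emph{rank} of a Du Val point is the number of curves in its minimal resolution.

\subsection{Known results}
We use the following facts.
\begin{enumerate}[(F1)]
\item Gorenstein terminal threefold points are the isolated cDV points. At a non-Gorenstein terminal point, a general member of $|-K|$ is Du Val, of rank bounded in terms of the basket. On a projective terminal threefold, $24\chi(\Oo)=-K\cdot c_2+\sum(r-\frac1r)$, where $r$ runs over the indices in the basket \cite{re}, \cite[(6.4), (10.3)]{re2}.
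\item A terminal singular point of index $r$ is the center of a divisor of discrepancy $\frac1r$ \cite{ka2,ma}. If $D$ is a $\Q$-Cartier Weil divisor near that point, then $rD$ is Cartier \cite[\S5]{ka1}.
\item Terminal flops, $\Q$-factorial or not, preserve the analytic singularities and the number of exceptional curves. On a cDV germ $x^2=f(y,z,t)$, the involution $x\mapsto-x$ acts by $-1$ on the class group \cite{k}.
\item Consider sequences of divisorial contractions to points of discrepancy $1/\mathrm{index}$. Let $\gdep(Q)$, resp. $\dep(Q)$, be the least length of such a sequence which makes the terminal point $Q$ smooth, resp. Gorenstein. Both are finite \cite{c}. Put $\dep_{Gor}(X)=\sum_Q(\gdep(Q)-\dep(Q))$. For a divisorial contraction $Y\to X$ of terminal $\Q$-factorial threefolds one has $\dep_{Gor}(Y)\leq\dep_{Gor}(X)$. The inequality is strict if the center contains a Gorenstein singular point \cite[Proposition 5.1]{hk2}.
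\item Let $(Y,\Delta)$ be klt. An exceptional divisor $E$ with $a(E,Y,\Delta)\leq0$ has an \emph{extraction}: a projective birational morphism $Y_E\to Y$ with exceptional locus $E$ and with $-E$ relatively ample. If $Y\to U$ is projective birational and $K_Y+\Delta\equiv_U0$, then section rings over $U$ are finitely generated and there are finitely many ample models. They divide the movable cone into rational polyhedral chambers \cite{bchm}.
\item A birational map of smooth projective varieties factors into blow-ups and blow-downs of smooth centers which avoid the open set where it is an isomorphism. Up to some index the intermediate varieties are projective over the source, and from that index on they are projective over the target \cite[Theorem 0.1.1]{akmw}.
\end{enumerate}
A Gorenstein point $Q$ is the center of at most $\gdep(Q)$ divisors of discrepancy one, because all of them appear on the resolution in (F4).

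\subsection{Counting flopping curves}\label{scount}
Let $V$ be an isolated cDV germ and let $Z\to V$ be a small projective morphism. Its exceptional curves form a basis of the dual of $\Pic(Z)$. Let $Z'$ be the ample model of an anti-ample divisor. We call $Z\dra Z'$ a \emph{local flop}. The involution in (F3) identifies $Z$ with $Z'$, so Cartier divisors on $Z$ stay Cartier on $Z'$.

Let $(t=0)$ be a general hyperplane section of $V$, with root system $R$ and Cartan algebra $\mathfrak h$. Let $R_0\subset R$ be generated by the $(-2)$-curves which do not appear on $Z$, and let $\mathcal W_0$ be its Weyl group. By \cite{p} and \cite[Theorem 1]{kam}, $Z$ is pulled back from the standard deformation of the partial resolution along an arc $\gamma(t)$ in $\mathfrak h/\mathcal W_0$. Each component of $R_0$ corresponds to a point of $Z$. The germ of $Z$ there is pulled back from the versal deformation of that Du Val point along the orthogonal projection of $\gamma$.

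Moving $\gamma$ into general position deforms $Z$ to a smooth threefold whose exceptional curves are disjoint $(-1,-1)$-curves (cf. \cite{f,bkl}). Their classes are images of positive roots outside $R_0$. Let $B(Z,Z')$ be the list of these classes, with repetitions. It does not depend on the choices, since the deformations of $Z$ are unobstructed. For $\beta\in B(Z,Z')$, let $w(\beta)$ be the greatest common divisor of its coefficients. We put
\[N=\#B(Z,Z'),\qquad \Phi=\sum_{\beta\in B(Z,Z')}w(\beta)^3.\]
The coefficients of a root are at most $6$, so $N\leq\Phi\leq216N$. Also $N\leq\mu(V)$, because $V$ deforms to $N$ nodes.

Flops deform \cite[11.10]{km}, and an Atiyah flop of a curve $C$ has $\nu(D)=(D\cdot C)^3$. Hence
\begin{equation}\label{cubic}
(D_1D_2D_3)_Z-(D_1D_2D_3)_{Z'}=\sum_{\beta\in B(Z,Z')}(D_1\cdot\beta)(D_2\cdot\beta)(D_3\cdot\beta).
\end{equation}

The ample models along a segment from an ample class to an anti-ample class decompose $Z\dra Z'$ into smaller local flops. In the deformation, each $(-1,-1)$-curve is flopped exactly once along the segment. So $B(Z,Z')$ is the disjoint union of the lists of the pieces. The numbers $w(\beta)$ are unchanged, because the curves of each intermediate model form a basis of the same lattice. We refer to this as \emph{additivity}.

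For a Gorenstein flop we define $B$, $N$ and $\Phi$ by summing over the flop points. At a non-Gorenstein flop point we define $N$ on the index one cover.

\subsection{Walls and chambers}
Let $Y\to U$ be a morphism of threefolds as in (F5). Let $\Lambda\subset N^1(Y/U)$ be a rational subspace containing an ample class, and let $\mathcal M$ be the interior of the movable cone in $\Lambda$. The ample model $Y_D$ of $D\in\mathcal M$ is isomorphic to $Y$ in codimension one. We identify an open chamber with its ample model. For small contractions, the next lemma goes back to the description of chambers by roots in \cite{p}.

\begin{lem}\label{arr}
Assume that $Y_D$ is Gorenstein terminal for all $D\in\mathcal M$. Then the chambers are cut out by finitely many hyperplanes. The flops across any two walls in the same hyperplane have the same list of pairs $(\pm\beta,w(\beta))$, where $\beta$ is viewed as a linear form on $\Lambda$.
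\end{lem}
\begin{proof}
Let $D_0\in\mathcal M$ be a general point of a cone of codimension two. For small $\epsilon>0$, the model $Y_{D_0+\epsilon D}$ is the ample model of $D$ over $Y_{D_0}$. Over each singular germ of $Y_{D_0}$, the involution in (F3) exchanges the ample models of $D$ and $-D$. So the walls around $D_0$ come in opposite pairs, and opposite walls have the same list up to sign.

Let $\Pi$ be the hyperplane spanned by a wall. Removing the cones of codimension at least three leaves $\Pi\cap\mathcal M$ connected. Hence $\Pi\cap\mathcal M$ is covered by walls, all with the same list.
\end{proof}

For two chambers $Y$ and $Y'$, let $B(Y,Y')$ be the union of the lists of the hyperplanes which separate them. We choose the signs so that each $\beta$ is positive on the ample classes of $Y$. It is then negative on those of $Y'$.

By additivity, $B(Y,Y')$ is the union of the lists of the flops along \emph{any} segment from the chamber $Y$ to the chamber $Y'$. In particular \eqref{cubic} holds for $Y$ and $Y'$. For three chambers we have, up to signs,
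\begin{equation}\label{tri}
B(Y,Y'')\subset B(Y,Y')\sqcup B(Y',Y'').
\end{equation}

\section{First factorization}\label{sff}
\subsection{General elephants}
Fix a flop $X\dra X'$ over $W$. Let $U\subset W$ be an affine open set whose singular points are exactly the flop points. Consider the subsheaf of $\Oo_U(-K_U)$ of sections vanishing at the Gorenstein flop points. Let $M$ be the linear system given by finitely many generators of it.

By (F1), general members $S,S'\in M$ are Du Val. By inversion of adjunction $(U,S)$ is plt, hence canonical since $K_U+S\sim0$. So $(U,\frac12(S+S'))$ is klt.

\begin{defn}
An exceptional divisor $E$ over $U$ is \emph{$M$-crepant} if $a(E,U)=\ord_EM$. A \emph{model} is a normal $\Q$-Gorenstein variety, projective and birational over $U$, all of whose exceptional divisors are $M$-crepant. It is \emph{full} if it contains every $M$-crepant divisor.
\end{defn}

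The $M$-crepant divisors have discrepancy zero for $(U,S)$ and for $(U,S')$, so there are finitely many of them. On a model $Y$ we have $K_Y+S_Y\sim0$, and $S_Y\to S$ is a crepant partial resolution. A divisor $E$ exceptional over $Y$ is $M$-crepant if and only if $a(E,Y)=\ord_EM_Y$. We use the same terms over \'etale neighborhoods of the flop points. Models need not be $\Q$-factorial.

\begin{lem}\label{model}
Let $Y$ be a terminal model.
\begin{enumerate}[(1)]
\item A base curve of $M_Y$ is smooth and rational. Blowing up its generic point gives an $M$-crepant divisor.
\item If a smooth point $Q$ is the center of an $M$-crepant divisor, then $S_Y$ is singular at $Q$, and blowing up $Q$ gives an $M$-crepant divisor.
\item A singular point $Q$ in the base locus of $M_Y$ is the center of an $M$-crepant divisor whose extraction is terminal.
\end{enumerate}
Moreover, every full model is Gorenstein terminal and has $-K$ nef over $U$.
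\end{lem}
\begin{proof}
A base curve is exceptional for $S_Y\to S$, and $S_Y$ is smooth at its generic point. This gives (1). In (2), the surface $S_Y$ must be singular at $Q$, since otherwise every divisor with center $Q$ has positive discrepancy for $(Y,S_Y)$. So $M_Y$ has multiplicity at least two at $Q$, and (2) follows.

In (3), the divisor of discrepancy $\frac1r$ from (F2) is $M$-crepant. Among the $M$-crepant divisors with center $Q$, choose $E$ so that the valuation $\ord_E/a(E,Y)$ is maximal for the pointwise order on $\Oo_{Y,Q}$. Suppose that some exceptional divisor $F$ has $a(F,Y_E)\leq0$. Since $(Y_E,S_{Y_E})$ is canonical, $a(F,Y_E)=0$ and $F$ is $M$-crepant. Thus $a(F,Y)=a(E,Y)\ord_FE$, and $F$ has center $Q$. Now $\ord_Ff\geq\ord_FE\cdot\ord_Ef$ for all $f\in\Oo_{Y,Q}$. This contradicts the maximality of $E$.

A full model is terminal, because all divisors exceptional over it have $a(E,U)>\ord_EM$. By (1) it has no base curves. A non-Gorenstein point would be a base point, so by (3) there is none.
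\end{proof}

Lemma \ref{arr} applies to a full model $Y$ whenever $K_Y\in\Lambda$. Indeed, all chambers are full models. Given $D\in\mathcal M$, take a chamber whose closure contains $D$ and $D+\epsilon K_Y$. Its canonical divisor is both nef and anti-nef over $Y_D$, so $Y_D$ is Gorenstein terminal. The same argument works over any open subset of a model dominated by $Y$.

\begin{defn}
Fix an ordering of the $M$-crepant divisors. The \emph{tower} over a terminal model is obtained by repeating the following rule. If Lemma \ref{model} (2) or (3) provides a divisor, extract the first such divisor. Otherwise the base curves lie in the smooth locus, and we blow up the one whose divisor comes first.
\end{defn}

The center of an $M$-crepant divisor exceptional over a terminal model lies in the base locus. So the tower ends at a full model. The towers over $X$ and $X'$ consist of maps allowed in Theorem \ref{mthm}. For a smooth flop they consist of blow-ups of smooth centers.

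The rule is \emph{local}. Over a given open set, the next step which changes anything is the one that the rule selects among the divisors whose centers meet that set. So if two models agree over an open set, then so do their towers.

\subsection{Flopping one curve at a time}
Fix a flop point $P$. Replace $U$ by an \'etale neighborhood of $P$ which is so small that each flopping curve is met transversally by a Cartier divisor that meets the fiber at no other point. Then the flopping curves form a basis of $N_1(X/U)$. A general segment from an ample class to an anti-ample class gives a decomposition
\begin{equation}\label{simple}
X=Z_0\dra Z_1\dra\cdots\dra Z_q=X'
\end{equation}
over $U$. By (F3) the exceptional curves of each $Z_i$ are linearly independent, so each step flops one curve. Shrinking $U$ again, we find an effective Cartier divisor $T_i$ on $Z_{i-1}$ which meets the $i$-th flopping curve transversally at a general point, and meets the fiber nowhere else. Let $T'_i$ be a similar divisor on $Z_i$ for the flopped curve. The involution of (F3) on the index one cover shows that $T_i$ has degree $-1$ on the flopped curve.

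\begin{cov}
If $P$ is Gorenstein, \emph{bounded} means bounded in terms of $k=\sum\gdep(Q)$, where $Q$ runs over the points of $X$ over $P$. Otherwise it means bounded in terms of the basket of $X$ along the flopping curves.
\end{cov}

The number $q$ is at least the number of flopping curves over $P$, and by additivity $q\leq N$. Here $N$ and $\Phi$ are computed at $P$. If $P$ is Gorenstein, then \eqref{cubic} gives
\begin{equation}\label{phi}
\sum_i\nu(T_i)=\Phi.
\end{equation}
If $P$ has index $r$, then the pull-back of $T_i$ to the index one cover has total degree $r$ on the flopping curves. So \eqref{cubic} on the cover gives
\begin{equation}\label{phi2}
\sum_i\nu(T_i)\leq\tfrac1r(6r)^3N.
\end{equation}

Let $\tS\to S$ be the minimal resolution. Write $\sum z_\Gamma\Gamma$ for the exceptional part of the pull-back of $S'$ to $\tS$.

\begin{lem}\label{rank}
The index of $P$ and the numbers $z_\Gamma$ are bounded. For $Z=Z_i$, each singular point $Q$ of $S_Z$ has bounded rank.
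\end{lem}
\begin{proof}
Assume first that $P$ is not Gorenstein. The formula in (F1) shows that $\sum(r-\frac1r)$ is the same for $X$ and $W$. So the basket of $P$ and the rank of $S$ are bounded. The cokernel of $\Oo_U\to\Oo_U(S)$ has depth two, so it is a reflexive module of rank one on $S$. It is generated by $M$. Hence the $z_\Gamma$ depend only on its class in the finite class group of the germ $S$, and they are bounded.

Now let $P$ be Gorenstein. Then $\sum z_\Gamma\Gamma$ is the fundamental cycle, so $z_\Gamma\leq6$. We may assume that $S$ has type $A_m$ or $D_m$. The coordinates $\gamma_i$ of the arc $\gamma$ are Puiseux series in $t$. The equation of $U$ is
\[xy=\prod_{i=0}^m(z-\gamma_i),\qquad\mbox{resp.}\qquad x^2+y^2z+2yh=g,\]
where $h=\prod_{i=1}^m\gamma_i$ and $zg+h^2=\prod_{i=1}^m(z+\gamma_i^2)$. A general section $t=\lambda z$ cannot have smaller rank than $S$. So $\prod(z-\gamma_i)$ has multiplicity $m+1$, resp. $\prod(z+\gamma_i^2)$ has multiplicity $m$. In both cases every $\gamma_i$ has order at least $\frac12$.

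Let $b$ be the rank of $Q$. The germ of $Z$ at $Q$ has an equation of the same form, with $b$ in place of $m$. It is given by a projection of $\gamma$, so its coordinates again have order at least $\frac12$.

In type $A_b$, the product has multiplicity $e\geq\frac{b+1}2$. The weights $(j,e-j,1,1)$ on $(x,y,z,t)$, for $0<j<e$, give $e-1$ divisors of discrepancy one.

In type $D_b$, the series $h$ and $g$ have multiplicities at least $\frac b2$ and $b-1$. For $1\leq j<\frac b2-2$, the leading form for the weight $(j+1,j,2,1)$ is $x^2+y^2z$. So each such weight gives a divisor of discrepancy one.

By (F3), $Q$ is the center of at most $k$ divisors of discrepancy one. Hence $b\leq2k+6$.
\end{proof}

Let $Z=Y_0\leftarrow Y_1\leftarrow\cdots\leftarrow Y_s=Y$ be the tower over $Z=Z_i$. Let $E_l$ be the exceptional divisor of $Y_l\to Y_{l-1}$ and $a_l$ its discrepancy over $Y_{l-1}$. Let $E_l^*$ be the pull-back of $E_l$ from $Y_l$ to $Y$.

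\begin{lem}\label{bdd}$ $
\begin{enumerate}[(1)]
\item There is a bounded $r$ such that every $rK_{Y_l}$ is Cartier.
\item Each curve of $Z$ over $P$ meets the centers of boundedly many $E_l$.
\item For each $l$ there is an exceptional curve $\Gamma_l\subset\tS$ with the following property. If $D$ is an effective $\Q$-Cartier divisor on $Y_{l-1}$ not containing $S_{Y_{l-1}}$, then $\ord_{E_l}D$ is at most the coefficient of $\Gamma_l$ in $D|_{\tS}$.
\item The $a_l$ and the coefficients of the $E_l^*$ are bounded. So are the degrees of $E_l^*$ and $K_{Y_l}$ on the exceptional curves of $\tS$.
\item Let $D$ be a $\Q$-Cartier divisor on $Z$ with bounded degrees on the exceptional curves of $S_Z$. Then all $(DE_jE_l)_Y$ and $(E_hE_jE_l)_Y$ are bounded.
\end{enumerate}
\end{lem}
\begin{proof}
The index one cover of a point of $Y_l$ restricts to a connected cyclic cover of the punctured germ of $S_{Y_l}$. That germ is Du Val of bounded rank, by Lemma \ref{rank}. This gives (1), and so $a_l\geq\frac1r$.

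The intersection $E_l\cap S_{Y_l}$ contains a curve $\Gamma_l$ which maps onto the center of $E_l$. As $Y_l$ is smooth at its generic point, $\Gamma_l$ has coefficient at least one in $E_l^*|_{\tS}$. This gives (3). The pull-back of $S'$ to $Y$ is $S'_Y+\sum a_lE_l^*$. Therefore
\begin{equation}\label{cycle}
\sum_la_lE_l^*|_{\tS}\leq\sum z_\Gamma\Gamma.
\end{equation}
In particular a given $\Gamma$ equals $\Gamma_l$ for at most $rz_\Gamma$ values of $l$. A connected subdiagram of a Dynkin diagram has at most three neighbors. So by Lemma \ref{rank}, a curve of $S_Z$ over $P$ meets the images of boundedly many $\Gamma$. The other curves of $Z$ over $P$ are disjoint from $S_Z$, since $S_Z$ is numerically trivial. This gives (2). Statement (4) follows from \eqref{cycle}, from (3), and from $K_{Y_l}\equiv\sum_{j\leq l}a_jE_j^*$.

The matrix expressing the $E_l^*$ in terms of the $E_l$ is unitriangular. By (2) and (4), each $E_j$ is a combination of boundedly many $E_l^*$ with bounded coefficients. So for (5) it suffices to bound $E_lD_1D_2$ on $Y_l$, where each $D_i$ is $D$ or the pull-back of some $E_j$ with $j\leq l$. This number is zero if both $D_i$ come from $Y_{l-1}$. If the center of $E_l$ is a curve, the remaining values are $-D_i\cdot\Gamma_l$ and $E_l^3=K_{Y_{l-1}}\cdot\Gamma_l+2$. If it is a point, the only non-zero value is $E_l^3=-(E_l^*|_{\tS})^2/a_l$. All of these are bounded.
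\end{proof}

\subsection{Factorizing flops}
The next identity is the source of all decreases.

\begin{lem}\label{drop}
Let $Z\dra Z'$ be either $X\dra X'$ or a step of \eqref{simple}, with base $V$. Assume that its flopping curves lie in $S_Z$. Let $Y$ and $Y'$ be the tops of the towers over $Z$ and $Z'$. Let $H$ be a Cartier divisor on $Z$ which is ample over $V$. Write $H$ also for its pull-back from $Z$, and $G$ for the pull-back of its transform from $Z'$. Then $H\cdot\beta\geq0$ and $G\cdot\beta\geq0$ for all $\beta\in B(Y,Y')$, and
\[\sum_{\beta\in B(Y,Y')}(H\cdot\beta)^2(G\cdot\beta)\leq\nu(H)-\sum_{C'}|H\cdot C'|,\]
where $C'\subset Z'$ runs over the flopped curves.
\end{lem}
\begin{proof}
Over $V$, the divisor $H$ is nef on $Y$ and $-G$ is nef on $Y'$. This gives the signs. The difference $F=G-H$ is exceptional, so
\[(H^2G)_Y=(H^3)_Z,\qquad (H^2G)_{Y'}=(H^3)_{Z'}+(GF^2)_{Y'}.\]
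Each $C'$ is a base curve, so it is the center of a divisor on $Y'$. By the negativity lemma, $F$ is a non-zero integral divisor over the generic point of $C'$. The intersection form there is negative definite. So $-F^2$ pushes forward to $\sum d(C')C'$ with $d(C')\geq1$. Hence $(GF^2)_{Y'}\geq\sum|H\cdot C'|$, and we conclude by \eqref{cubic}.
\end{proof}

Over the \'etale neighborhood $U$, let $\Lambda$ be spanned by $N^1(X/U)$ and the $M$-crepant divisors. The top of the tower over each $Z_i$ is a chamber in $\Lambda$. We call a class $\beta$ \emph{neutral} if $E\cdot\beta=0$ for every $M$-crepant divisor $E$. By (F2), all the numbers $E\cdot\beta$ are integers.

\begin{lem}\label{one}
Let $Z\dra Z'$ be a step of \eqref{simple}, with transversal divisors $T$ and $T'$. Let $Y$ and $Y'$ be the tops of the towers. With $\beta$ running over $B(Y,Y')$, the following hold.
\begin{enumerate}[(1)]
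\item $\sum_{\beta\ \mathrm{neutral}}w(\beta)^3\leq\nu(T)$. If $P$ is Gorenstein, this sum is at most $\nu(T)-1$.
\item $\sum_\beta\sum_E(E\cdot\beta)^2$ is bounded.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z\to V$ contract the flopping curve $C$ to $p$. If $C\not\subset S_Z$, then $P$ is not Gorenstein and $C$ is disjoint from $S_Z$. In that case $Y\dra Y'$ is the flop of $C$ and there is nothing to prove. So assume that $C\subset S_Z$.

The space $\Lambda$ is spanned by $T$, the $M$-crepant divisors, and pull-backs from $V$. So a neutral $\beta$ has $T\cdot\beta\neq0$. In the notation of Lemma \ref{drop} with $H=T$, it satisfies $G\cdot\beta=T\cdot\beta\geq w(\beta)$. That lemma now gives (1).

For (2), we first bound $F=G-T$. The divisor $T+T'$ has degree zero on $C$, so its image $D$ on $V$ is $\Q$-Cartier. The divisors $T\subset Z$ and $T'\subset Z'$ contain no center of an $M$-crepant divisor. Hence $F$ is the exceptional part of the pull-back of $D$. On $\tS$, the pull-back of $D$ consists of two transversal curves and a cycle over $p$. This cycle is determined by numerical triviality. It is bounded, because $S_V$ has bounded rank at $p$. By Lemma \ref{bdd} (3), $F$ has bounded coefficients. It also follows that $G$ has bounded degrees on the exceptional curves of $\tS$.

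Next we construct a bounded divisor which is ample over $p$. Let $l_1<\cdots<l_n$ be the steps of the tower over $Z$ whose centers on $V$ contain $p$. Their number is bounded. Put $L_0=T$ and, omitting pull-backs,
\[L_u=\lambda L_{u-1}-rK_{Y_{l_u}}.\]
We claim that for a bounded integer $\lambda$, the Cartier divisor $L_u$ is positive on every curve $\ell\subset Y_{l_u}$ over $p$. If the step $l_u$ contracts $\ell$, then $-K\cdot\ell>0$. Otherwise $L_{u-1}\cdot\ell\geq1$ by induction. In that case $-K\cdot\ell\geq0$ unless $\ell$ lies on the transform of $S$, and then $K\cdot\ell$ is bounded. This proves the claim.

The cone of curves is polyhedral, so $L_n$ is ample over a neighborhood of $p$. There it is numerically equivalent to a divisor $L=\lambda^nT+\sum_ub_uE_{l_u}$ with bounded $b_u$.

Since towers are local, $Y$ and $Y'$ agree away from $p$. So $L\cdot\beta\geq1$ for all $\beta\in B(Y,Y')$, and $E\cdot\beta=0$ unless $E$ is one of the $E_{l_u}$. For these $E$, formula \eqref{cubic} gives
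\[\sum_\beta(E\cdot\beta)^2\leq\sum_\beta(L\cdot\beta)(E\cdot\beta)^2=(LE^2)_Y-(LE^2)_{Y'}.\]
Both terms are bounded by Lemma \ref{bdd} (5). For the second one we use $T=G-F$.
\end{proof}

We now return to the projective situation.

\begin{pro}\label{first}
Every flop $X\dra X'$ factorizes as
\[X\leftarrow Y\dra\cdots\dra Y'\rightarrow X',\]
where $Y\to X$ and $Y'\to X'$ are the towers and the middle maps are Gorenstein flops over $W$. Let $\beta$ run over the union of the lists of these flops. Then there are an integer $q$ with $\rho\leq q\leq N$ and a bounded number $c$ such that
\begin{enumerate}[(1)]
\item each tower has at most $c\rho$ steps;
\item $\sum_\beta\sum_E|E\cdot\beta|^3\leq cq$;
\item $\sum_{\beta\ \mathrm{neutral}}w(\beta)^3\leq cN$, and this sum is at most $\Phi-q$ if $X\dra X'$ is Gorenstein.
\end{enumerate}
\end{pro}
\begin{proof}
Join $Y$ to $Y'$ by a general segment in $N^1(Y/W)$. This gives the middle flops, and all of them are projective and $\Q$-factorial. Statement (1) is Lemma \ref{bdd} (2).

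Over the \'etale neighborhood of a flop point, our segment becomes a segment in $\Lambda$. So the classes $\beta$ over that point form the list $B(Y,Y')$. By \eqref{tri}, this list is contained in the union of the lists of Lemma \ref{one} for the steps of \eqref{simple}. Let $q$ be the total number of these steps over all flop points. Then (2) and (3) follow from Lemma \ref{one}, \eqref{phi} and \eqref{phi2}.
\end{proof}

\section{Factorizing smooth flops}\label{ssm}
In this section $X\dra X'$ is a smooth flop, so bounded quantities have absolute bounds. The threefold $Y$ and all its flops are smooth over $U$.

\begin{lem}\label{leg}
Let $Y\dra Y_1$ be the sequence of flops along a general segment in the movable cone of $Y$ over $X$. Then $X\dra Y_1$ is a composition of at most $c_1\rho$ blow-ups and blow-downs of smooth centers, through projective threefolds. Here $c_1$ is an absolute constant.
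\end{lem}
\begin{proof}
Call a point $Q\in X$ over a flop point \emph{special} if $S_X$ is singular at $Q$ or two flopping curves meet at $Q$. There are at most $3\rho$ special points. Over the germ of any other point, the tower is the product of a disc and an iterated blow-up of a smooth surface. No flop occurs there.

Let $Q$ be special. Consider the exceptional curves of $\tS$ whose images in $X$ contain $Q$. By Lemma \ref{rank} they form a Dynkin configuration of bounded rank. Its neighborhood is the minimal resolution of a Du Val point, so it is determined by the diagram. An isomorphism between surface germs in $(\Cc^3,0)$ extends to the ambient germ. Hence the germ at $Q$ of the triple formed by $X$, $S_X$ and the flopping curves has one of finitely many analytic types.

Over this germ the tower has boundedly many steps. Each step blows up a singular point of the transform of $S$, or the image of an exceptional curve of $\tS$. So there are finitely many possibilities for $Y\to X$ over the germ. By (F5), each of them has finitely many ample models. Along a segment, each ample model occurs on an interval. Consequently $Y\dra Y_1$ involves boundedly many local flops over $Q$, and they belong to a fixed finite set of analytic types.

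For each of these types, fix one factorization given by (F6). Consider a flop $Y_a\dra Y_b$ of our sequence. At its flop points, one point after another, carry out the parts of the local factorizations which are projective over $Y_a$. Then carry out the parts which are projective over $Y_b$. Each intermediate space is a modification of $Y_a$ or $Y_b$ along disjoint compact subsets of the smooth locus. Near each subset it has a relatively ample exceptional divisor, so it is projective. Adding the tower, we get the lemma by Proposition \ref{first} (1).
\end{proof}

We first prove a bound which depends on a polarization.

\begin{pro}\label{pol}
Let $H$ be a Cartier divisor on $X$ which is ample over $W$. Then $X\dra X'$ has a smooth factorization of length at most $2c_1\nu(H)$.
\end{pro}
\begin{proof}
We use induction on the positive integer $\nu(H)$, with the notation of Lemma \ref{drop}. Take a general ample class $A$ on $Y$ and a small $\epsilon>0$. Let $Y_1$ and $Y_1'$ be the chambers in $N^1(Y/W)$ which contain
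\[H-\epsilon G+\epsilon^2A\qquad\mbox{and}\qquad-G+\epsilon H+\epsilon^2A.\]
The first class is close to $H$, so $Y_1$ is obtained from $Y$ by flops over $X$. Likewise $Y_1'$ is obtained from $Y'$ by flops over $X'$. By Lemma \ref{leg}, the maps $X\dra Y_1$ and $Y_1'\dra X'$ take at most $2c_1\rho$ steps in total.

Let $\beta\in B(Y_1,Y_1')$. Then $\beta$ is positive on the first class and negative on the second. If $H\cdot\beta=0$ or $G\cdot\beta=0$, these two signs would agree. Since $\epsilon$ is small, it follows that $H\cdot\beta>0$ and $G\cdot\beta>0$. In particular $B(Y_1,Y_1')\subset B(Y,Y')$.

Join $Y_1$ to $Y_1'$ by a general segment. For the $i$-th flop on it, both $H$ and $G$ are Cartier and relatively ample. Let $D_i$ be the one with the smaller degree on the flopping curves. By \eqref{cubic} and Lemma \ref{drop},
\[\sum_i\nu(D_i)\leq\sum_{\beta\in B(Y,Y')}(H\cdot\beta)^2(G\cdot\beta)\leq\nu(H)-\rho.\]
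By induction, $Y_1\dra Y_1'$ takes at most $2c_1(\nu(H)-\rho)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sthm}]
Let $c$ be the constant of Proposition \ref{first} for smooth flops, and put $c_2=2c+2c_1c$. We show by induction on $\Phi$ that there is a smooth factorization of length at most $c_2\Phi$.

The two towers take at most $2cq$ steps. Each middle flop has relative Picard number one. So either all of its classes are neutral or none is.

If none is neutral, then $E$ or $-E$ is relatively ample for some $M$-crepant divisor $E$. By Proposition \ref{pol} and Proposition \ref{first} (2), all such flops together take at most $2c_1cq$ steps.

By Proposition \ref{first} (3), the invariants $\Phi$ of the remaining flops add up to at most $\Phi-q$. By induction they take at most $c_2(\Phi-q)$ steps. The total is at most $c_2\Phi\leq216c_2N$.
\end{proof}

\section{Factorizing singular flops}\label{ssing}
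\begin{proof}[Proof of Theorem \ref{mthm}]
By Proposition \ref{first}, the two towers take at most $2cN$ steps. By (2) and (3) of that proposition, the invariants $N$ of the middle flops add up to at most $2cN$.

Assume first that the flop is Gorenstein. Let $k$ be the sum of $\gdep(Q)$ over the points $Q$ of the flopping curves. We show by induction on $k$ that there is a factorization of length at most $C_kN$, where $C_0\leq C_1\leq\cdots$. The case $k=0$ is Theorem \ref{sthm}.

Let $k>0$. The singular points on the flopping curves are base points of $M_X$, so the tower modifies them. By (F4), the sum of $\gdep$ over the points of $Y$ above the flop points is at most $k-1$. By (F3) the same holds for all flops of $Y$. So we may take $C_k=2c(1+C_{k-1})$, where $c\geq1$ depends only on $k$.

For an arbitrary flop, let $k$ be the contribution of the points on the flopping curves to $\dep_{Gor}(X)$. The middle flops are Gorenstein, and by (F4) the constant $C_k$ applies to them. So we may take $C=2c(1+C_k)$.
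\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor}]
By \cite{k,ka3}, the $(K_{X'}+\epsilon H')$-minimal model program connects $X'$ to $X$ by flops. Read from $X$ to $X'$, the transform of $H$ is positive on each flopping curve. By (F3), all threefolds in this sequence have the same singularities. Let $r$ be their index. On an index one cover $H$ becomes Cartier, so \eqref{cubic} gives $N\leq r\nu(H)$ for each flop. The numbers $\nu(H)$ add up to $H^3-H'^3$, and Theorem \ref{mthm} applies.
\end{proof}

\section{Lower bounds}\label{slow}
\subsection{Simple smooth flops}
\begin{proof}[Proof of Theorem \ref{lthm} (1)]
Let $P$ be the flop point. Consider two arcs $\alpha_0,\alpha_1$ over the germ $(W,P)$, with parameter $s$, which are not contained in the fiber. They lift uniquely to each threefold $Y$ of the factorization. Let $\kappa_Y$ be the largest $j$ such that the lifts agree modulo $s^j$. Put $e=\ord_{\alpha_0}\mm_P$.

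A blow-down does not decrease $\kappa$. A blow-up decreases it by at most $e$. To see this, let $x_1=\cdots=x_d=0$ be the center, where $x_1$ has the least order $a$ on $\alpha_0$. Then $a\leq e$, because the center lies over $P$. If $\kappa>a$, the functions $x_i/x_1$ on the two arcs agree modulo $s^{\kappa-a}$. So there are at least $(\kappa_X-\kappa_{X'})/e$ blow-ups.

Let $T\subset X$ be a general surface germ transversal to the flopping curve $C$. Take two disjoint general transversal germs on $X'$, and let $D_0,D_1$ be their transforms on $X$. Let $F=G-T$ be as in Lemma \ref{drop}, but on a common resolution. There $T^2F=G^2F=0$, so $\nu(T)=-TF^2$. The pull-back of $D_i$ is its proper transform plus $F$, and the two proper transforms are disjoint. Hence the curves $D_0|_T$ and $D_1|_T$ have intersection number $-TF^2=\nu(T)\geq N$ at $T\cap C$.

The multiplicity $m$ of these curves is a coefficient of $F$, which is bounded by the proof of Lemma \ref{one}. In general coordinates on $T$, write $D_i|_T$ as $\prod_{j=1}^m(y-y_{ij}(x))=0$ with Puiseux series $y_{ij}$. Some difference $y_{0j}-y_{1j'}$ has order at least $N/m^2$. Parametrize these two branches with $x=s^b$. This gives arcs with $\kappa_X\geq bN/m^2$ and $\kappa_{X'}=0$.

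The ideal $\mm_P\Oo_T$ has colength $\ell\leq6$, so $e\leq b\ell$. Thus there are at least $N/(m^2\ell)$ blow-ups. By symmetry the same bound holds for the blow-downs. For Atiyah and pagoda flops, $m=\ell=1$.
\end{proof}

\subsection{Strong factorizations}
\begin{proof}[Proof of Theorem \ref{lthm} (2)]
Let $W$ be a projective compactification of
\[\big(x^2-(1+t)y^2=z(z^2-(1+t)t^{2n})\big)\subset\A^4\setminus(t=-1)\]
which is smooth away from the origin $P$. On the \'etale double cover $\sigma^2=1+t$, the equation becomes $x_+x_-=f_1f_2f_3$, where
\[x_\pm=x\pm\sigma y,\qquad f_1=z-\sigma t^n,\qquad f_2=z,\qquad f_3=z+\sigma t^n.\]
The graphs of $(x_+/f_1,x_-/f_3)$ and $(x_+/f_3,x_-/f_1)$ are distinct projective small resolutions. Both are invariant under $\sigma\mapsto-\sigma$, so they descend to small resolutions $X$ and $X'$ of $W$.

The class group of the cover is generated by the divisors $D_i=(x_+=f_i=0)$. The covering involution sends $D_i$ to $-D_{4-i}$, so the invariant part has rank at most one. Hence $X\dra X'$ is a flop, with two flopping curves. Any two of the plane curves $f_i=0$ meet with multiplicity $n$. Making them transversal shows that $N=3n$.

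Near $P$ we absorb $\sigma$ into $t$. Then $X$ has a chart with coordinates $u=x_+/f_1$, $v=x_-/f_3$ and $t$, in which $z=uv$. Put $w=u-x_+/f_3$. The graph of $x_+/f_3$ over $X$ contains the open subset
\[\Sigma=\big(uvw=t^n(2u-w)\big)\subset\A^4_{(u,v,w,t)}.\]
This hypersurface is normal, and it is smooth where $t\neq0$. Its canonical sheaf is generated by
\[\omega=t\cdot\frac{du}{u}\wedge\frac{dw}{w}\wedge\frac{dt}{t}.\]
Every prime divisor $E$ over $\Sigma$ has $\ord_E\omega\geq0$. Indeed, if $\ord_Et>0$, this holds because a logarithmic form has at most simple poles. Otherwise $\Sigma$ is smooth at the generic point of the center of $E$.

For $0\leq a,b\leq n$, let $E_{a,b}$ be the divisor of the monomial valuation with weights $(a,b,1)$ on $(u,w,t)$. It has a center on $\Sigma$, because $v=t^n(2/w-1/u)$. Moreover $\ord_{E_{a,b}}\omega=0$. Away from $P$ the graph coincides with $X$. So all the $E_{a,b}$, except the divisor $(t=0)$ of $X$, are centered over $P$.

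Let $Z$ be a terminal threefold dominating $X$ and $X'$. Then $Z$ dominates the graph, and over $\Sigma$ the divisor of $\omega$ is an effective canonical divisor on $Z$. Hence $a(E_{a,b},Z)\leq0$. Since $Z$ is terminal, every $E_{a,b}$ is a divisor on $Z$. So $Z$ has at least $(n+1)^2-1$ exceptional divisors over $X$, and the same divisors are exceptional over $X'$.

Each step of a factorization extracts or contracts one divisor. A factorization which goes up to $Z$ and then down therefore has at least $2n^2+4n>\frac29N^2$ steps.
\end{proof}

\end{document}
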